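\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf Sharp Nehari and Ahlfors--Weill Bounds for Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{center}
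\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
An oper of order $n$ is a linear differential equation determined by
holomorphic differentials $q_2,\dots,q_n$. For every $n$, we find exactly
which bounds on the hyperbolic sup-norms of these differentials prevent a
solution in the unit disk with a zero of order $n-1$ from vanishing again.
The threshold is reached when the largest root of an explicit polynomial
becomes multiple. On closed surfaces, the strict form of the same bound
forces the holonomy to be projective Anosov, and the threshold is optimal in
every genus. For $n=2$ these are the theorems of Nehari and of Ahlfors and
Weill. For $n=3$ the strict bound is
$27\norm{q_3}^2<256(1-\norm{q_2})^3$. When only $q_2$ and $q_n$ are present,
we also find the optimal bound for each of the other Anosov conditions.
\end{minipage}
\end{center}

\section{Introduction}

Give the unit disk $\D$ the hyperbolic metric $\abs{\mathrm dz}/(1-\abs z^2)$,
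with distance $d$. The Korenblum space $H^\infty_k$ is the space of analytic
functions on $\D$ for which
\[
 \norm q_{H^\infty_k}=\sup_{z\in\D}(1-\abs z^2)^k\abs{q(z)}
\]
is finite. Nehari \cite{Nehari} proved that if $\norm q_{H^\infty_2}\leq1$,
then no nontrivial solution of $y''+qy=0$ vanishes twice, so that a quotient
of independent solutions is univalent. Hille \cite{Hille} showed that the
constant $1$ cannot be increased. Ahlfors and Weill \cite{AW} proved that the
quotient extends quasiconformally when $\norm q_{H^\infty_2}<1$. Hence, if such
a $q$ is the lift of a quadratic differential on a closed surface, the holonomy
of the equation is quasi-Fuchsian.

The equations of higher order with the same M\"obius covariance are called
opers \cite{BD}. Fix $n\geq2$ and put $N=n-1$. On vectors
$\Psi=(\psi_0,\dots,\psi_N)\in\C^n$, with $\psi_{-1}=\psi_n=0$, define
\[
 (F\Psi)_j=\psi_{j+1},\qquad (E\Psi)_j=j(n-j)\psi_{j-1},\qquad
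 E_k=\frac{E^{k-1}}{((k-1)!)^2}\quad(2\leq k\leq n).
\]
The oper attached to analytic functions $q=(q_2,\dots,q_n)$ is the system
\begin{equation}\label{eq:oper}
 \Psi'=\Bigl(F-\sum_{k=2}^nq_kE_k\Bigr)\Psi .
\end{equation}
It is equivalent to a scalar equation of order $n$ for $y=\psi_0$. For $n=2$
this is Nehari's equation, and for $n=3$ it is
\[
 y'''+4q_2y'+(2q_2'+q_3)y=0.
\]
If $q_2=\dots=q_{n-1}=0$, it is $y^{(n)}+q_ny=0$.

Suppose that $X=\D/\Gamma$ is a closed surface and that each
$q_k\,\mathrm dz^k$ is $\Gamma$-invariant. We then call $q$ an oper on $X$.
The group $\Gamma$ acts on the solutions by a holonomy representation
$\rho_q:\Gamma\to\mathrm{GL}_n(\C)$. The role of quasi-Fuchsian groups is now
played by the Anosov representations of Labourie \cite{Labourie} and of
Guichard and Wienhard \cite{GW}. There is an $m$-Anosov condition for each
$1\leq m\leq n-1$, recalled in Section~\ref{sec:prelim}, and each of them
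implies that $\rho_q$ is discrete and faithful. A representation is
\emph{projective Anosov} if it is $1$-Anosov, and \emph{Borel Anosov} if it is
$m$-Anosov for all $m$.

Two lines of earlier work lead to the question studied here. The first concerns
zeros of solutions. Lavie \cite{Lavie} obtained necessary conditions for
disconjugacy in the disk. Hadass \cite{Hadass} and Kim \cite{Kim} gave
sufficient conditions for the two-term equation $y^{(n)}+q_ny=0$. In
particular, for even $n$ the bound
\begin{equation}\label{eq:Kim}
 \norm{q_n}_{H^\infty_n}\leq((n-1)!!)^2
\end{equation}
excludes two zeros of order $n/2$.

The second concerns the holonomy map, which was studied for general opers by
Sanders \cite{Sanders}. The representation $\rho_0$ is Borel Anosov and this
property is open, so it persists for small $q$ on a fixed surface. The problem
is to say how small $q$ must be. Lema \cite{Lema} gave a sufficient condition
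for Borel Anosov holonomy, for opers of any simple group, by generalizing
Epstein's surfaces. To our knowledge, the optimal bounds, which would be the
counterpart of the constant in the Ahlfors--Weill theorem, were not known for
any $n\geq3$.

We determine these bounds for the projective Anosov property, for all $n$ and
with all differentials present. For $a=(a_2,\dots,a_n)\in[0,\infty)^{n-1}$, let
\[
 \Q(a)=\bigl\{q:\norm{q_k}_{H^\infty_k}\leq a_k\text{ for }2\leq k\leq n\bigr\}.
\]
For $b=(b_2,\dots,b_n)\in\C^{n-1}$, put
\begin{equation}\label{eq:chi}
 \chi_b(\lambda)=\det\Bigl(\lambda I-F-E+\sum_{k=2}^nb_kE_k\Bigr),
 \qquad
 P(\lambda)=\chi_0(\lambda)=\prod_{j=0}^N(\lambda-N+2j).
\end{equation}
Let $\lambda_a(t)$ be the root of $\chi_{ta}$ that starts from
$\lambda_a(0)=N$, followed continuously as $t\geq0$ increases. It remains real
as long as it is simple. Define
\[
 R(a)=\text{the first $t>0$ at which $\lambda_a(t)$ is a multiple root of
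 $\chi_{ta}$},
\]
with $R(a)=\infty$ if there is none. For $n=2$ we have
$\lambda_a(t)=\sqrt{1-ta_2}$ and $R(a)=1/a_2$.

Our first result extends the theorems of Nehari and Hille. Let $y_w$ be the
solution of the scalar equation with
$y_w(w)=\dots=y_w^{(N-1)}(w)=0$ and $y_w^{(N)}(w)=1$. Let $Y_a$ be the solution
of $\chi_a(\mathrm d/\mathrm ds)Y=0$ with the same initial data at $s=0$.

\begin{theorem}\label{thm:nehari}
Let $n\geq2$ and $a\in[0,\infty)^{n-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $R(a)\geq1$.
\item[(ii)] For every $q\in\Q(a)$ and $w\in\D$, the solution $y_w$ has no zero
in $\D\setminus\{w\}$.
\end{enumerate}
If they hold, then for all $q\in\Q(a)$ and $z\neq w$,
\begin{equation}\label{eq:distortion}
 \frac{\abs{y_w(z)}}{(1-\abs z^2)^{N/2}(1-\abs w^2)^{N/2}}
 \geq Y_a\bigl(d(z,w)\bigr)>0.
\end{equation}
The first inequality is an equality for $q_k(z)=a_k(1-z^2)^{-k}$ and
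$-1<w<z<1$.
\end{theorem}

A basis of solutions defines a curve $\D\to\C\mathbb P^{N}$. Condition (ii)
says that this curve meets each osculating hyperplane only at the point of
osculation. In particular the curve is injective. For $n=2$, inequalities of
the type \eqref{eq:distortion} go back to Chuaqui and Pommerenke \cite{CP}.

The second result is the corresponding Ahlfors--Weill theorem. We write
$\ell(\gamma)$ for the translation length of $\gamma\in\Gamma$, and
$\mu_1,\dots,\mu_n$ for the eigenvalues of a matrix in order of decreasing
modulus.

\begin{theorem}\label{thm:AW}
Let $n\geq2$ and $a\in[0,\infty)^{n-1}$.
\begin{enumerate}
\item[(i)] If $R(a)>1$, then every oper $q\in\Q(a)$ on every closed surface
$\D/\Gamma$ has projective Anosov holonomy. Moreover, there is $c>0$, depending
only on $n$ and $a$, such that the eigenvalues of $\rho_q(\gamma)$ satisfy
\begin{equation}\label{eq:gap}
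 \log\abs{\mu_1}\geq\lambda_a(1)\,\ell(\gamma),\qquad
 \log\abs{\mu_1/\mu_2}\geq c\,\ell(\gamma),\qquad\gamma\in\Gamma.
\end{equation}
\item[(ii)] If $R(a)<1$, then for every $g\geq2$ some closed surface of genus
$g$ carries an oper $q\in\Q(a)$ whose holonomy is not projective Anosov.
\end{enumerate}
\end{theorem}

For $n=3$, projective Anosov and Borel Anosov are the same condition, and
$R(a)>1$ reads
\begin{equation}\label{eq:n3}
 27a_3^2<256(1-a_2)^3.
\end{equation}

The third result treats every index $m$ when the intermediate differentials
vanish. Set
\[
 I_m=(N-2m,\,N-2m+2),\qquad A_{n,m}=\max_{\lambda\in I_m}\abs{P(\lambda)},
 \qquad1\leq m\leq N.
\]

\begin{theorem}\label{thm:cyclic}
Let $n\geq3$, $1\leq m\leq N$ and $a=(a_2,0,\dots,0,a_n)$, with $0\leq a_2<1$
and $a_n\geq0$. If
\begin{equation}\label{eq:cyclic}
 a_n<A_{n,m}(1-a_2)^{n/2},
\end{equation}
then every oper $q\in\Q(a)$ on every closed surface has $m$-Anosov holonomy. If
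$a_n>A_{n,m}(1-a_2)^{n/2}$, this conclusion fails in every genus $g\geq2$. The
optimal constant for Borel Anosov holonomy is $A_{n,\lfloor n/2\rfloor}$, which
equals $((n-1)!!)^2$ for even $n$.
\end{theorem}

For $2\leq m\leq n-2$ and general $a$ we obtain only a sufficient condition,
Proposition~\ref{prop:criterion}. We also leave aside the borderline cases of
equality in Theorems~\ref{thm:AW} and~\ref{thm:cyclic}.

Our method is taken from the paper of Cui, Lin, Lu and Ye \cite{CLLY} on the
norm of the Hilbert matrix on Korenblum and Bloch-type spaces. There, a
positive kernel allows a function to be replaced by its radial majorant, and a
single function built from $(1-z^2)^{-\alpha}$ attains the majorant along the
whole radius. In \cite[Lemma~6.2]{CLLY} the remaining supremum is found by
substituting $z=\tanh s$ and checking that a shift increases the integrand.
For $n=2$, reduction to a diameter is also Nehari's own device. For larger $n$
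the obstacle is that $y_w(z)$ is nonlinear in $q$ and no positive kernel is in
sight. We produce one for each Taylor coefficient of its logarithm, by writing
$y_w(z)$ as the partition function of a gas of non-overlapping intervals. The
sign rule for such gases is classical \cite{Groeneveld}, and its use for
zero-free polydisks is due to Shearer \cite{Shearer} and to Scott and Sokal
\cite{SS}.

Section~\ref{sec:prelim} contains the change of variables and the results that
we quote. In Section~\ref{sec:nehari} we construct the positive kernels and
prove Theorem~\ref{thm:nehari}. Theorem~\ref{thm:AW} is deduced in
Section~\ref{sec:AW}, and Theorem~\ref{thm:cyclic} is proved in
Section~\ref{sec:cyclic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Opers along a geodesic}

Rows and columns are indexed by $0,\dots,N$. The matrix $H=[E,F]$ is diagonal
with entries $2j-N$, and $[H,E]=2E$, $[H,F]=-2F$. Thus $\C^n$ is the
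irreducible $\mathfrak{sl}_2$-module of dimension $n$. In particular
\[
 J=F+E
\]
is conjugate to $H$, which gives the formula for $P$ in \eqref{eq:chi}. For a
scalar $v$,
\begin{equation}\label{eq:conj}
 e^{-vE}Fe^{vE}=F-vH-v^2E,\qquad e^{-vE}He^{vE}=H+2vE.
\end{equation}
In \eqref{eq:oper}, the component $\psi_j$ equals $y^{(j)}$ plus a combination
of lower derivatives. So $y_w$ corresponds to $\Psi(w)=(0,\dots,0,1)$.

The following transformation rule is standard. Here $S\phi$ is the Schwarzian
derivative.

\begin{lemma}\label{lem:change}
Let $\phi$ be locally univalent with values in $\D$, and let $u=\sqrt{\phi'}$
and $v=u'/u$. The substitution $\Psi\circ\phi=u^{-H}e^{vE}\Phi$ turns
\eqref{eq:oper} into
\[
 \Phi'=\Bigl(F-\tfrac12(S\phi)E-\sum_{k=2}^n\hat q_kE_k\Bigr)\Phi,
 \qquad\hat q_k=(q_k\circ\phi)(\phi')^k.
\]
The component of $\Phi$ with index $0$ is $(y\circ\phi)(\phi')^{-N/2}$.
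\end{lemma}

\begin{proof}
We have $u^HFu^{-H}=u^{-2}F$ and $u^HE_ku^{-H}=u^{2k-2}E_k$. Hence
$u^H(\Psi\circ\phi)$ solves the system with matrix $F+vH-\sum\hat q_kE_k$. By
\eqref{eq:conj}, the factor $e^{vE}$ changes this matrix to
$F+(v^2-v')E-\sum\hat q_kE_k$, and $v'-v^2=\frac12S\phi$. Finally,
$u^{-H}e^{vE}$ is lower triangular with $(0,0)$ entry $u^N$.
\end{proof}

Every geodesic has a unit speed parametrization $\phi=\sigma\circ\tanh$, where
$\sigma$ is an automorphism of $\D$. Then $S\phi=-2$, and
$\abs{\phi'}=1-\abs\phi^2$ on the real line. For $q\in\Q(a)$ this gives
\begin{equation}\label{eq:majorant}
 \abs{\hat q_k(s)}\leq a_k,\qquad s\in\mathbb R.
\end{equation}
For $t\in\C$, the oper $tq$ has along $\phi$ the fundamental matrix $U_t$
defined by
\begin{equation}\label{eq:U}
 U_t'(s)=\bigl(J-tQ(s)\bigr)U_t(s),\qquad U_t(0)=I,\qquad
 Q=\sum_{k=2}^n\hat q_kE_k.
\end{equation}
Comparing leading terms at $s=0$, we find
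\begin{equation}\label{eq:yw}
 y_{\phi(0)}(\phi(T))=\phi'(0)^{N/2}\phi'(T)^{N/2}\,U_1(T)_{0N}.
\end{equation}
By the \emph{model} we mean the choice
\[
 q^a_k(z)=a_k(1-z^2)^{-k},\qquad\phi=\tanh.
\]
Here $q^a\in\Q(a)$, and $\hat q^a_k\equiv a_k$. Thus the model attains all the
bounds \eqref{eq:majorant} at every point of the geodesic.

\subsection{Holonomy and Anosov representations}

Let $\D/\Gamma$ be a closed surface, and fix a lift of $\Gamma$ to
$\mathrm{SU}(1,1)$, so that the roots $\sqrt{\gamma'}$ are chosen consistently.
If $q$ is an oper on this surface, Lemma~\ref{lem:change} shows that
\[
 \rho_q(\gamma^{-1})y=(y\circ\gamma)(\gamma')^{-N/2}
\]
defines a representation on the space of solutions. Let $\gamma\neq1$ and
$\ell=\ell(\gamma)$, and parametrize the axis of $\gamma$ so that
$\gamma^{-1}(\phi(s))=\phi(s+\ell)$. Then $Q$ has period $\ell$, and
\begin{equation}\label{eq:monodromy}
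 \rho_{tq}(\gamma)\text{ is conjugate to }\pm U_t(\ell).
\end{equation}

Let $\sigma_1\geq\dots\geq\sigma_n$ denote singular values and $\abs\gamma$ a
word length on $\Gamma$. A representation $\rho$ is \emph{$m$-Anosov} if there
are $c,C>0$ with
\[
 \log\frac{\sigma_m(\rho(\gamma))}{\sigma_{m+1}(\rho(\gamma))}
 \geq c\abs\gamma-C,\qquad\gamma\in\Gamma.
\]
This is equivalent to the original definition \cite{KLP,BPS}. Passing to
inverses shows that the conditions for $m$ and $n-m$ agree. We use the
following theorem of Kassel and Potrie \cite{KP}.

\begin{lemma}\label{lem:KP}
A representation $\rho:\Gamma\to\mathrm{GL}_n(\C)$ is $m$-Anosov if and only if
there is $c>0$ such that the eigenvalues of $\rho(\gamma)$ satisfy
$\log\abs{\mu_m/\mu_{m+1}}\geq c\,\ell(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

Their theorem concerns word hyperbolic groups and the stable word length, which
here is comparable to $\ell$. The complex case follows from the real one,
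applied on $\mathbb R^{2n}$ with index $2m$.

We shall also use two classical facts. By Pringsheim's theorem, a power series
with nonnegative coefficients and finite radius of convergence $r>0$ is
singular at the point $r$. By Vesentini's theorem \cite[Section~6.4]{Ransford},
the logarithm of the spectral radius of a holomorphic matrix function is
subharmonic.

\section{The Nehari bound for opers on the disk}\label{sec:nehari}

\subsection{Positive kernels and reduction to the model}

Fix $q\in\Q(a)$ and a geodesic $\phi$. For $T>0$ consider the entire function
\begin{equation}\label{eq:Z}
 Z_T(t)=\frac{N!}{\sinh^NT}\,U_t(T)_{0N}.
\end{equation}
For the model we write $Z^a_T$. We first express $Z_T$ as a sum over
non-overlapping configurations.

Let $\Omega_T$ be the set of triples $\omega=(s,S,(u_i)_{i\in S})$, where $S$
is a nonempty subset of $\{1,\dots,N\}$ and $0<s<u_i<T$. The support of
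$\omega$ is $\bigcup_{i\in S}\{i\}\times[s,u_i]$. Two elements \emph{overlap}
if their supports meet. Define a measure and a weight on $\Omega_T$ by
\begin{equation}\label{eq:nu}
 \mathrm d\nu=\frac{\mathrm ds}{\abs S!}
 \prod_{i\in S}\frac{\sinh^2s}{\sinh^2u_i}\dd u_i,
 \qquad W(\omega)=\hat q_{\abs S+1}(s),
\end{equation}
with counting measure in $S$. For $0<x<x'$ we have
\begin{equation}\label{eq:sinh}
 \int_x^{x'}\frac{\sinh^2x}{\sinh^2u}\dd u
 =\frac{\sinh x\,\sinh(x'-x)}{\sinh x'}\leq\frac12,
\end{equation}
so $\nu(\Omega_T)$ is finite.

\begin{lemma}\label{lem:gas}
Let $\Delta_p\subset\Omega_T^p$ be the set of $p$-tuples in which no two
elements overlap. Then
\begin{equation}\label{eq:gas}
 Z_T(t)=1+\sum_{p\geq1}\frac{(-t)^p}{p!}
 \int_{\Delta_p}W(\omega_1)\cdots W(\omega_p)\dd\nu^p.
\end{equation}
\end{lemma}

\begin{proof}
Identify the module $\C^n$ with the symmetric tensors in $(\C^2)^{\otimes N}$.
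On $\C^2$, with basis $\mathbf e_0,\mathbf e_1$, the elements $E$ and $J$ act by
\[
 E_\circ=\begin{pmatrix}0&0\\1&0\end{pmatrix}
 =\mathbf e_1\mathbf e_0^{\mathsf T},
 \qquad
 J_\circ=\begin{pmatrix}0&1\\1&0\end{pmatrix},
 \qquad\text{and}\qquad
 \mathbf e_0^{\mathsf T}e^{sJ_\circ}\mathbf e_1=\sinh s.
\]
The basis vectors of $\C^n$ with indices $0$ and $N$ are the extreme weight
vectors, so they are multiples of $\mathbf e_0^{\otimes N}$ and
$\mathbf e_1^{\otimes N}$. Hence, for every matrix $M$,
\[
 N!\,M_{0N}=(\mathbf e_0^{\otimes N})^{\mathsf T}M\,\mathbf e_1^{\otimes N},
\]
where the constant is found by taking $M=F^N$. Let $E^S$ act as $E_\circ$ on
the factors in $S$ and as the identity on the others. Since $E_\circ^2=0$, we
have $E^r=r!\sum_{\abs S=r}E^S$. Therefore
\[
 Q(s)=\sum_{S\neq\emptyset}\frac{\hat q_{\abs S+1}(s)}{\abs S!}E^S,
 \qquad e^{sJ}=(e^{sJ_\circ})^{\otimes N}.
\]
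Insert these expressions in the convergent expansion
\[
 U_t(T)=\sum_{p\geq0}(-t)^p\int_{0<s_1<\dots<s_p<T}
 e^{(T-s_p)J}Q(s_p)e^{(s_p-s_{p-1})J}\cdots Q(s_1)e^{s_1J}\dd s.
\]
For fixed times $s_j$ and sets $S_j$, the matrix element is a product over the
$N$ tensor factors. Fix a factor $i$. Let $x_1<\dots<x_r$ be the times $s_j$
with $i\in S_j$, and put $x_{r+1}=T$. After division by $\sinh T$, this factor
contributes $1$ if $r=0$, and otherwise, by \eqref{eq:sinh},
\[
 \frac{\sinh x_1}{\sinh T}\prod_{l=1}^r\sinh(x_{l+1}-x_l)
 =\prod_{l=1}^r\int_{x_l}^{x_{l+1}}\frac{\sinh^2x_l}{\sinh^2u}\dd u.
\]
The right side integrates over exactly those choices of right endpoints for
which the intervals starting at $x_1,\dots,x_r$ are disjoint and lie in
$(0,T)$. Taking the product over $i$ and summing over the $S_j$ gives the
integral over the part of $\Delta_p$ where $s_1<\dots<s_p$. By symmetry, this
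is $1/p!$ times the integral over $\Delta_p$.
\end{proof}

Since $Z_T(0)=1$, we may write, near $t=0$,
\[
 -\log Z_T(t)=\sum_{p\geq1}c_p(T)t^p,\qquad
 -\log Z^a_T(t)=\sum_{p\geq1}c^a_p(T)t^p.
\]
The two inequalities below correspond to the majorant step and the shift step
of \cite{CLLY}.

\begin{proposition}\label{prop:domination}
For all $p\geq1$ and $T,T'>0$,
\[
 \abs{c_p(T)}\leq c_p^a(T),\qquad c_p^a(T+T')\geq c_p^a(T)+c_p^a(T').
\]
\end{proposition}

\begin{proof}
For a finite multigraph $G$ with $p$ vertices, let
\[
 K(G)=(-1)^{p-1}\sum_A(-1)^{\abs A},
\]
where $A$ runs over the sets of edges that connect all the vertices. We claim
that $K(G)\geq0$. If $G$ has no edges, then $K(G)$ is $1$ or $0$. If $G$ has a
loop, then $K(G)=0$. For any other edge $e$, deletion and contraction give
$K(G)=K(G-e)+K(G/e)$. The claim follows by induction on the number of edges.

For $\boldsymbol\omega\in\Omega_T^p$, let $G(\boldsymbol\omega)$ be the graph on
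$\{1,\dots,p\}$ in which distinct $i$ and $j$ are joined when $\omega_i$ and
$\omega_j$ overlap. The indicator function of $\Delta_p$ equals
$\sum(-1)^{\abs A}$, summed over all sets $A$ of edges of
$G(\boldsymbol\omega)$. Group these sets according to their connected
components. The integral in \eqref{eq:gas} factors over the components, and the
exponential formula for formal power series gives Mayer's expansion
\begin{equation}\label{eq:mayer}
 c_p(T)=\frac1{p!}\int_{\Omega_T^p}K(G(\boldsymbol\omega))\,
 W(\omega_1)\cdots W(\omega_p)\dd\nu^p.
\end{equation}
The kernel is nonnegative and does not depend on $q$. By \eqref{eq:majorant},
$\abs W\leq a_{\abs S+1}$, while $W=a_{\abs S+1}$ for the model. This proves
the first inequality.

Now translate $s$ and all the $u_i$ by $T'$. This maps $\Omega_T$ into
$\Omega_{T+T'}\setminus\Omega_{T'}$, and it preserves overlaps and the model
weight. It also increases the density in \eqref{eq:nu}, because
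\[
 \frac{\partial}{\partial x}\log\frac{\sinh(s+x)}{\sinh(u+x)}
 =\coth(s+x)-\coth(u+x)>0,\qquad0<s<u,\quad x\geq0.
\]
In the integral \eqref{eq:mayer} for $c_p^a(T+T')$, keep only $\Omega_{T'}^p$
and the translate of $\Omega_T^p$. This gives the second inequality.
\end{proof}

\subsection{The model equation and the number \texorpdfstring{$R(a)$}{R(a)}}

For the model, $U_t(T)=e^{TM(t)}$ with $M(t)=J-t\sum a_kE_k$. This matrix has
ones on the superdiagonal and zeros above it. Cramer's rule therefore gives,
for large $\Re\lambda$,
\begin{equation}\label{eq:laplace}
 \int_0^\infty e^{-\lambda T}\bigl(e^{TM(t)}\bigr)_{0N}\dd T
 =\bigl((\lambda I-M(t))^{-1}\bigr)_{0N}=\frac1{\chi_{ta}(\lambda)}.
\end{equation}
In particular $(e^{TM(1)})_{0N}=Y_a(T)$. The root $\lambda_a(t)$ is holomorphic
near $0$, and we write
\begin{equation}\label{eq:beta}
 \lambda_a(t)=N-\sum_{p\geq1}\beta_pt^p.
\end{equation}

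\begin{proposition}\label{prop:model}
For every $p\geq1$,
\begin{equation}\label{eq:beta-limit}
 \beta_p=\lim_{T\to\infty}\frac{c_p^a(T)}T=\sup_{T>0}\frac{c_p^a(T)}T\geq0.
\end{equation}
The radius of convergence of \eqref{eq:beta} is $R(a)$. If $R(a)$ is finite,
the series also converges at $t=R(a)$.
\end{proposition}

\begin{proof}
For $t$ in a small closed disk about $0$, the roots of $\chi_{ta}$ are simple,
and $\Re\lambda_a(t)$ exceeds the real parts of the others by at least $1$.
Partial fractions in \eqref{eq:laplace} give
\[
 Z_T^a(t)=e^{(\lambda_a(t)-N)T}
 \Bigl(\frac{2^NN!}{\chi_{ta}'(\lambda_a(t))}+o(1)\Bigr),\qquad T\to\infty,
\]
uniformly on that disk. Hence $T^{-1}\log Z_T^a\to\lambda_a-N$ uniformly there,
which gives the limit in \eqref{eq:beta-limit}. By
Proposition~\ref{prop:domination}, $c_p^a(jT)\geq jc_p^a(T)\geq0$ for every
positive integer $j$. So the limit is also the supremum.

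Let $r$ be the radius of convergence, and use \eqref{eq:beta} to define
$\lambda_a(t)$ for $\abs t<r$. It is a root of $\chi_{ta}$ by the identity
theorem. By \eqref{eq:beta-limit}, the series for $\log Z_T^a$ converges on the
same disk, and dominated convergence gives
\[
 \lim_{T\to\infty}\frac1T\log\abs{\bigl(e^{TM(t)}\bigr)_{0N}}=\Re\lambda_a(t),
 \qquad\abs t<r.
\]
Thus the integral in \eqref{eq:laplace} is holomorphic in the half-plane
$\Re\lambda>\Re\lambda_a(t)$, and $\chi_{ta}$ has no root there.

Let $h(t)$ be the maximum of $\Re(\lambda-\lambda_a(t))$ over the roots
$\lambda$ of $\chi_{ta}(\lambda)/(\lambda-\lambda_a(t))$. This quotient is a
monic polynomial with coefficients holomorphic in $t$. Vesentini's theorem,
applied to the exponential of its companion matrix, shows that $h$ is
subharmonic. We have $h\leq0$ and $h(0)=-2$, so $h<0$ by the maximum principle.
Hence $\lambda_a(t)$ is a simple root for all $\abs t<r$, and $R(a)\geq r$.

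Suppose that $r$ is finite. The roots of $\chi_{ta}$ are bounded for
$0\leq t\leq r$, so $\sum\beta_pr^p<\infty$ by monotone convergence. If
$\lambda_a(r)$ were a simple root, then $\lambda_a$ would continue analytically
past $r$, contrary to Pringsheim's theorem. Hence $R(a)=r$.
\end{proof}

\begin{corollary}\label{cor:zero-free}
Let $q\in\Q(a)$, $T>0$ and $t\in\C$ with $\abs t\leq R(a)$. Along every
geodesic, $Z_T(t)\neq0$. Moreover $Z_T^a(\abs t)>0$ and
\begin{equation}\label{eq:zero-free}
 \bigl|\log\abs{Z_T(t)}\bigr|\leq-\log Z_T^a(\abs t)
 \leq T\bigl(N-\lambda_a(\abs t)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
We have $\abs{c_p(T)}\leq c_p^a(T)\leq T\beta_p$. Therefore the identity
$Z_T(t)=\exp(-\sum c_p(T)t^p)$ and its analogue for the model extend from a
neighborhood of $0$ to $\abs t\leq R(a)$. The estimates follow by comparing
coefficients.
\end{proof}

\begin{remark}
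For $n=3$,
\[
 \chi_{ta}(\lambda)=\lambda^3-4(1-ta_2)\lambda+ta_3.
\]
Its discriminant $256(1-ta_2)^3-27t^2a_3^2$ decreases for $t\geq0$. When the
discriminant vanishes, the largest root is multiple because $ta_3\geq0$. This
proves \eqref{eq:n3}.

In general $R(a)$ is finite whenever $a\neq0$. Indeed, conjugating $M(t)$ by
$\abs t^{H/4}$ shows that its eigenvalues are $O(\abs t^{1/2})$ as
$t\to\infty$. An entire $\lambda_a$ would thus be constant, whereas
$\beta_1\geq c_1^a(1)>0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:nehari}}

\begin{proof}
Assume (i). Given $z\neq w$, put $T=d(z,w)$ and choose the geodesic with
$\phi(0)=w$ and $\phi(T)=z$. Corollary~\ref{cor:zero-free} gives
$\abs{Z_T(1)}\geq Z_T^a(1)>0$, that is,
\[
 \abs{U_1(T)_{0N}}\geq Y_a(T)>0.
\]
By \eqref{eq:yw} this is \eqref{eq:distortion}, and (ii) follows. If $q=q^a$
and $-1<w<z<1$, then $\phi(s)=\tanh(s+s_0)$ for some real $s_0$. Hence
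$\hat q_k\equiv a_k$ and equality holds.

Assume (ii). For $0\leq t\leq1$ we have $tq^a\in\Q(a)$, so $Z_T^a$ has no zero
on $[0,1]$. Since $c_p^a(T)\geq0$, Pringsheim's theorem shows that the series
for $\log Z_T^a$ converges in the whole unit disk. By \eqref{eq:Z}, there is a
constant $C$ such that
\[
 \Re\log Z_T^a(t)\leq CT,\qquad\abs t<1,\quad T\geq1.
\]
Carath\'eodory's coefficient inequality gives $c_p^a(T)\leq2CT$. Hence
$\beta_p\leq2C$ for all $p$, and $R(a)\geq1$ by Proposition~\ref{prop:model}.
\end{proof}

\section{The Ahlfors--Weill bound for projective Anosov holonomy}\label{sec:AW}

\subsection{The largest eigenvalue}

Corollary~\ref{cor:zero-free} provides a zero-free disk in the parameter $t$.
We use it to show that the largest eigenvalue of each holonomy matrix has
harmonic log-modulus. Harmonicity of growth rates is a known criterion for
stability in $\mathrm{PSL}_2(\C)$; see Deroin and Dujardin \cite{DD}.

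Let $q\in\Q(a)$ be an oper on a closed surface, let $\gamma\neq1$, and take
$\ell$ and $U_t$ as in \eqref{eq:monodromy}. Write $\mu_j(t)$ for the
eigenvalues of $U_t(\ell)$. Their moduli are positive and continuous in $t$.

\begin{lemma}\label{lem:harmonic}
The function $\log\abs{\mu_1(t)}$ is harmonic for $\abs t<R(a)$, and there
\[
 \log\abs{\mu_1(t)}\geq\lambda_a(\abs t)\,\ell.
\]
\end{lemma}

\begin{proof}
Put $x_j(t)=(U_t(\ell)^j)_{0N}=U_t(j\ell)_{0N}$. By
Corollary~\ref{cor:zero-free}, the functions
\[
 h_j(t)=\frac1j\log\abs{x_j(t)}
 =\frac1j\log\frac{\sinh^N(j\ell)}{N!}+\frac1j\log\abs{Z_{j\ell}(t)},
 \qquad j\geq1,
\]
are harmonic and locally uniformly bounded for $\abs t<R(a)$.

The Hankel determinant $D(t)=\det(x_{i+j}(t))_{i,j=0}^N$ is entire. The
sequence $x_j(0)=\sinh^N(j\ell)/N!$ is a combination of $n$ distinct geometric
sequences with nonzero coefficients, so $D(0)\neq0$. When $D(t)\neq0$, the
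sequence $(x_j(t))$ satisfies no linear recurrence of order less than $n$.
Every eigenvalue of $U_t(\ell)$ is then a pole of the rational function
$\sum_jx_j(t)\zeta^{-j-1}$. Consequently
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}h_j(t)=\log\abs{\mu_1(t)}\qquad\text{if }D(t)\neq0.
\end{equation}

For $t$ near $0$, the eigenvalues have distinct moduli and $D(t)\neq0$, so
$h_j(t)$ converges. By normality and the identity theorem for harmonic
functions, $h_j$ converges on the whole disk $\abs t<R(a)$ to a harmonic
function. By \eqref{eq:limsup}, the limit equals $\log\abs{\mu_1}$ off a
discrete set, and hence everywhere by continuity. The lower bound follows from
\eqref{eq:zero-free}.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\varepsilon\in(0,1)$, depending only on $n$ and $a$, such that
\[
 \log\abs{\mu_1(t)/\mu_2(t)}\geq\ell,\qquad\abs t\leq\varepsilon.
\]
\end{lemma}

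\begin{proof}
Use a Hermitian norm in which an eigenbasis of $J$ is orthonormal, and choose
$\varepsilon$ with $\varepsilon\sum a_k\norm{E_k}\leq\frac12$. To an eigenvalue
$e^{\lambda\ell}$ of $U_t(\ell)$ corresponds a solution $e^{\lambda s}V(s)$,
where $V\neq0$ has period $\ell$. Then
\[
 V'+(\lambda I-J)V=-tQV.
\]
By Parseval's identity, the $L^2(0,\ell)$ norm of the left side is at least
$\min_j\abs{\Re\lambda-N+2j}\,\norm V_{L^2}$. That of the right side is at most
$\frac12\norm V_{L^2}$. So every $\ell^{-1}\log\abs{\mu_i(t)}$ lies within
$\frac12$ of one of the numbers $N-2j$. By continuity from $t=0$, the first
lies within $\frac12$ of $N$ and the second within $\frac12$ of $N-2$.
\end{proof}

\subsection{Approximation of the model on closed surfaces}

The model is not invariant under any cocompact group, but it is a limit of
opers on surfaces with a short geodesic. For $n=2$, sharpness among surfaces of
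a fixed type is known from the study of the inner radius of Teichm\"uller
space; see Nakanishi \cite{Nakanishi}.

\begin{lemma}\label{lem:pinch}
Fix $g\geq2$, $m$ and $a$. Suppose that every oper $q\in\Q(a)$ on every closed
surface of genus $g$ has $m$-Anosov holonomy. Let $b:\D\to\C^{n-1}$ be
holomorphic with $\abs{b_k}\leq a_k$ for all $k$. Then the sum $L_m(t)$ of the
$m$ largest real parts of the roots of $\chi_{b(t)}$ is harmonic in $\D$.
\end{lemma}

\begin{proof}
Choose surfaces $\D/\Gamma$ of genus $g$ with a simple closed geodesic of
length $\ell\to0$. Normalize one lift of the geodesic to be $(-1,1)$, and let
$\Gamma_0$ be its cyclic stabilizer. By the collar lemma
\cite[Chapter~4]{Buser}, distinct lifts are at distance at least $2\delta$,
where $\delta\to\infty$. We may assume that $\delta\geq1$. For $2\leq k\leq n$,
consider the Poincar\'e series
\[
 \Theta_k(z)=\sum_{\gamma\in\Gamma_0\backslash\Gamma}
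 \frac{\gamma'(z)^k}{(1-\gamma(z)^2)^k}.
\]
After multiplication by $(1-\abs z^2)^k$, the term of $\gamma$ has modulus
$\cosh^{-k}(2d_\gamma)$, where $d_\gamma$ is the distance from $z$ to the lift
$\gamma^{-1}(-1,1)$.

The unit balls about the points of the lifts nearest to $z$ are disjoint. By
comparing areas, at most $Ce^{2r}$ lifts have $d_\gamma\leq r$, with $C$
absolute. Since $k\geq2$, the series converges locally uniformly, and the terms
with $d_\gamma\geq\delta$ contribute $O(e^{-2\delta})$, uniformly in $z$. At
most one term has $d_\gamma<\delta$. It follows that
\[
 \norm{\Theta_k}_{H^\infty_k}\to1,\qquad
 \sup_{-1<x<1}\abs{(1-x^2)^k\Theta_k(x)-1}\to0.
\]

For $t\in\D$, the functions $q_k=b_k(t)\Theta_k/\norm{\Theta_k}_{H^\infty_k}$
define an oper in $\Q(a)$ on $\D/\Gamma$. Its fundamental matrix along
$\phi=\tanh$ at time $\ell$ is holomorphic in $t$ and equals
\begin{equation}\label{eq:short}
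 I+\ell\Bigl(J-\sum_{k=2}^nb_k(t)E_k+o(1)\Bigr),\qquad\ell\to0,
\end{equation}
uniformly in $t$. By hypothesis and Lemma~\ref{lem:KP}, its eigenvalues satisfy
$\abs{\mu_m}>\abs{\mu_{m+1}}$ for every $t$. So $\mu_1\cdots\mu_m$ is
holomorphic and zero-free, and $\ell^{-1}\log\abs{\mu_1\cdots\mu_m}$ is
harmonic. By \eqref{eq:short}, these harmonic functions converge uniformly to
$L_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AW}}

\begin{proof}
(i) Fix $r$ with $1<r<R(a)$, and let $\gamma\neq1$. The first inequality in
\eqref{eq:gap} is Lemma~\ref{lem:harmonic} at $t=1$. For the second, consider
\[
 G(t)=\log\abs{\frac{\mu_1(t)}{\mu_2(t)}}
 =2\log\abs{\mu_1(t)}-\log\abs{\mu_1(t)\mu_2(t)}.
\]
The number $\abs{\mu_1\mu_2}$ is the spectral radius of $\bigwedge^2U_t(\ell)$.
By Vesentini's theorem and Lemma~\ref{lem:harmonic}, $G$ is superharmonic for
$\abs t<R(a)$. It is nonnegative, and $G\geq\ell$ on $\abs t=\varepsilon$ by
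Lemma~\ref{lem:small}. The minimum principle on
$\varepsilon\leq\abs t\leq r$ gives
\[
 G(1)\geq\frac{\log r}{\log(r/\varepsilon)}\,\ell.
\]
The constant depends only on $n$ and $a$. By Lemma~\ref{lem:KP}, $\rho_q$ is
projective Anosov.

(ii) Suppose that in some genus all opers in $\Q(a)$ have projective Anosov
holonomy. Apply Lemma~\ref{lem:pinch} with $m=1$ and $b(t)=ta$. The harmonic
function $L_1$ equals $\Re\lambda_a$ near $0$, so $\lambda_a$ extends
holomorphically to $\D$. Proposition~\ref{prop:model} now gives $R(a)\geq1$.
\end{proof}

\begin{remark}
Opers for the symplectic and odd orthogonal groups, taken in the standard
representation, are those with $q_k=0$ for odd $k$. Opers for $G_2$ are those
with $n=7$ and only $q_2,q_6$ present. Since some of the $a_k$ may be zero,
Theorem~\ref{thm:AW} gives the optimal bounds for projective Anosov holonomy in
these cases too.
\end{remark}

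\section{The Ahlfors--Weill bound for
\texorpdfstring{$m$}{m}-Anosov holonomy}\label{sec:cyclic}

For even $n$, the constant in \eqref{eq:Kim} is $A_{n,n/2}$. To reach every
$m$, and to allow a quadratic differential, we first absorb $q_2$ by a Riccati
equation and then majorize the system entry by entry.

Let $a\in[0,\infty)^{n-1}$ with $a_2<1$, and put $\kappa=\sqrt{1-a_2}$. For
$\lambda\in I_m$, define the matrix with nonnegative entries
\[
 B(\lambda)=\operatorname{diag}
 \Bigl(\frac1{\kappa\abs{\lambda-N+2j}}\Bigr)_{j=0}^N
 \Bigl(F+\sum_{k=3}^na_kE_k\Bigr).
\]

\begin{proposition}\label{prop:criterion}
Suppose that $B(\lambda)$ has spectral radius less than $1$ for all $\lambda$
in a nonempty interval $(\lambda_-,\lambda_+)\subset I_m$. Then, for every oper
$q\in\Q(a)$ on a closed surface, the eigenvalues of $\rho_q(\gamma)$ satisfy
\[
 \log\abs{\mu_m/\mu_{m+1}}\geq\kappa(\lambda_+-\lambda_-)\,\ell(\gamma).
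\]
In particular, $\rho_q$ is $m$-Anosov.
\end{proposition}

\begin{proof}
Work on the axis of $\gamma\neq1$, with $\ell=\ell(\gamma)$. On continuous
$\ell$-periodic functions with the supremum norm, consider the map
\[
 \eta\longmapsto\int_0^\infty e^{-2u}\,(\hat q_2+\eta^2)(\,\cdot-u)\dd u.
\]
Since $a_2+(1-\kappa)^2=2(1-\kappa)$, it preserves the closed ball of radius
$1-\kappa$, and its Lipschitz constant there is at most $1-\kappa<1$. Let
$\eta$ be its fixed point and put $v=1-\eta$. Then
\[
 v'+v^2=1-\hat q_2,\qquad\Re v\geq\kappa.
\]
By \eqref{eq:conj}, the periodic substitution $\Phi=e^{vE}\Xi$ turns
$\Phi'=(J-Q)\Phi$ into the case $t=1$ of
\begin{equation}\label{eq:miura}
 \Xi'=\Bigl(-vH+F-t\sum_{k=3}^n\hat q_kE_k\Bigr)\Xi,\qquad0\leq t\leq1.
\end{equation}

Let $V(s)=\int_0^s\Re v$. Suppose that the monodromy of \eqref{eq:miura} has an
eigenvalue $\mu$ with $\log\abs\mu=\lambda V(\ell)$ for some
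$\lambda\in(\lambda_-,\lambda_+)$. Take a nonzero solution
$\Xi=(\xi_0,\dots,\xi_N)$ with $\Xi(s+\ell)=\mu\Xi(s)$. Each function
$\abs{\xi_j}e^{-\lambda V}$ is periodic; let $x_j$ be its maximum. If $x_j>0$,
the logarithmic derivative vanishes at a maximum point. At that point,
\[
 (\lambda-N+2j)\Re v
 =\Re\frac{\bigl((F-t\sum_{k\geq3}\hat q_kE_k)\Xi\bigr)_j}{\xi_j}.
\]
Taking absolute values gives $x_j\leq(B(\lambda)x)_j$, which also holds when
$x_j=0$. Iterating, $0\leq x\leq B(\lambda)^px\to0$ as $p\to\infty$. This
contradicts $\Xi\neq0$.

Hence the numbers $\log\abs{\mu_i}/V(\ell)$ avoid $(\lambda_-,\lambda_+)$ for
all $t\in[0,1]$. At $t=0$ the system is triangular and these numbers are
$N-2j$, so exactly $m$ of them are at least $\lambda_+$. By continuity the same
holds at $t=1$. Since $V(\ell)\geq\kappa\ell$, the estimate follows, and
Lemma~\ref{lem:KP} gives the last assertion.
\end{proof}

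\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The only nonzero entry of $E_n$ is a $1$ in position $(N,0)$. So, for
$a=(a_2,0,\dots,0,a_n)$, the matrix $B(\lambda)$ is a weighted cyclic shift and
\[
 B(\lambda)^n=\frac{a_n}{\kappa^n\abs{P(\lambda)}}\,I.
\]
Let $\lambda_*$ be the critical point of $P$ in $I_m$, so that
$\abs{P(\lambda_*)}=A_{n,m}$. If \eqref{eq:cyclic} holds,
Proposition~\ref{prop:criterion} applies on an interval about $\lambda_*$. This
proves the first assertion.

Now let $a_n>\kappa^nA_{n,m}$, and put $b(t)=(a_2,0,\dots,0,ta_n)$. Conjugating
by $e^{\kappa E}$ and using \eqref{eq:conj}, we obtain
\[
 \chi_{b(t)}(\kappa\lambda)=\kappa^nP(\lambda)+ta_n.
\]
Let $t_*=-\kappa^nP(\lambda_*)/a_n$, so that $0<\abs{t_*}<1$. All roots of $P$
are real. Hence $\abs P\geq A_{n,m}$ on the line $\Re\lambda=\lambda_*$, with
equality only at $\lambda_*$. For $\abs t<\abs{t_*}$, the polynomial
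$\kappa^nP+ta_n$ therefore has no root on this line, and exactly $m$ roots to
its right. Their sum $\Sigma(t)$ is holomorphic, and $L_m=\kappa\Re\Sigma$ on
this disk.

The critical points of $P$ are simple, because its roots are real and distinct.
So, as $t\to t_*$ along the radius, exactly two roots tend to $\lambda_*$. They
are real and lie on opposite sides of $\lambda_*$. The one on the right has
derivative $-a_n/(\kappa^nP'(\lambda))$ with respect to $t$, which is unbounded.
The other $m-1$ roots on the right stay away from the line, so their sum is
holomorphic near $t_*$. Thus $\Sigma$ has no holomorphic extension to $\D$, and
$L_m$ is not harmonic in $\D$. By Lemma~\ref{lem:pinch}, in every genus some
oper in $\Q(a)$ has holonomy that is not $m$-Anosov.

It remains to minimize over $m$. Since $\abs P$ is even, $A_{n,m}=A_{n,n-m}$.
For $2\leq m\leq n/2$ and $\lambda\in I_m$, we have $\lambda>-1$ and hence
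\[
 \abs{\frac{P(\lambda+2)}{P(\lambda)}}=\frac{N+2+\lambda}{N-\lambda}>1.
\]
So $A_{n,m-1}>A_{n,m}$, and the minimum is $A_{n,\lfloor n/2\rfloor}$. For even
$n$ the middle interval is $(-1,1)$. There
$\abs{P(\lambda)}=\prod_{j=1}^{n/2}((2j-1)^2-\lambda^2)$, and the maximum is
$((n-1)!!)^2$.
\end{proof}

\end{document}
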